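# Permanent stabilization of the Bronnikov–Ellis wormhole by a phantom pulse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bronnikov–Ellis (BE) wormhole with a phantom and a normal scalar field in the double-null formalism. Simulations have shown that a well-timed phantom pulse can postpone its collapse. We prove that for every nonzero mass the collapse can be prevented forever. Given any small spherical perturbation, one phantom pulse of fixed profile and tuned amplitude produces a future geodesically complete, traversable spacetime. This spacetime converges to a nearby static wormhole, and the two apparent horizons approach its throat at least as fast as $t^{-3/2}$. Massive BE wormholes are therefore nonlinearly asymptotically stable in codimension one. The mass assumption cannot be dropped. For every mass, including zero, we also construct a phantom signal that keeps the horizons $r_u=0$ and $r_v=0$ exactly coincident while small normal pulses pass.

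## I. Introduction

A traversable wormhole joins two asymptotic regions through a throat that light can cross in both directions. In General Relativity it needs matter that violates the null energy condition. The simplest example is the Bronnikov–Ellis (BE) wormhole, supported by a massless phantom scalar field [1,2].

Every BE wormhole is unstable. González, Guzmán and Sarbach proved that it has exactly one growing spherical mode [3]; see also [4]. In nonlinear simulations the throat collapses or expands [5–8], and recent three-dimensional evolutions find the same two outcomes [9].

It is natural to ask whether the throat can be kept open by sending in more phantom field. Shinkai and Hayward [5] extended the life of the massless wormhole numerically in this way, and suggested that maintenance would need continual adjustment. Xu, Chew and Yeom [10] found that a suitably timed phantom pulse temporarily reunites the apparent horizons of a massive wormhole after a normal pulse has split them. Exact maintenance is known in two-dimensional dilaton gravity [11], and exact enlargement is known for wormholes supported by null dust [12]. For the BE wormhole, the nonlinear stabilization results known to us are numerical and cover a finite time.

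We prove that for a massive BE wormhole a single adjustment suffices for all time. The result is a stable manifold theorem, of the kind known for the critical wave equation [13] and for charged black holes [14].

The proof prescribes decaying data on a timelike world tube, solves the equations outward from it, and matches the solution to the incoming pulses. Exchanging space and time in this way is a standard device in control theory [15]. The linear analysis starts from the master equation and first Darboux transformation of [3], which we rederive. We then remove the growing mode by a second Darboux transformation, an idea used for solitons in [16]. No numerical computation is involved.

Section II sets up the problem and states the results. Section III contains the proofs, and Sec. IV concludes. A decay lemma is proved in Appendix A.

## II. BE wormhole in the double-null formalism

### A. The static solutions

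Let $\phi$ be the phantom field and $\psi$ the normal field, with a factor $\sqrt{4\pi}$ absorbed in each. Put $\Phi=(\phi,\psi)$ and $\langle\Phi_1,\Phi_2\rangle=\phi_1\phi_2-\psi_1\psi_2$. The field equations are $R_{\mu\nu}=-2\langle\partial_\mu\Phi,\partial_\nu\Phi\rangle$ and $\Box\Phi=0$. The BE solutions are

$$
ds^2=-e^{\gamma(2\theta-\pi)}dt^2+e^{-\gamma(2\theta-\pi)}\left[d\eta^2+(\eta^2+\eta_0^2)d\Omega^2\right],\qquad
\Phi=\Phi_c+\sqrt{1+\gamma^2}\,\theta\,\mathbf e, \tag{1}
$$

where $\theta=\arctan(\eta/\eta_0)$ and $\langle\mathbf e,\mathbf e\rangle=1$. The mass is $M=\gamma\eta_0$. We collect the five parameters in $P=(\eta_0,\gamma,\Phi_c,\mathbf e)$. The unperturbed wormhole $P_0$ has $\Phi_c=0$ and $\mathbf e=(1,0)$. The jump $[\Phi]$ between the two ends obeys

$$
\langle[\Phi],[\Phi]\rangle=\pi^2(1+\gamma^2). \tag{2}
$$

With a tortoise coordinate $x$ and a constant rescaling of $t$, the metric is $\alpha^2(-dt^2+dx^2)+r^2d\Omega^2$. Write $a=\ln\alpha$, $'=d/dx$ and $p=rr'$. Then

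$$
p'=\alpha^2,\qquad r^2a'=\mu,\qquad r^2\Phi'=q\,\mathbf e,\qquad \alpha^2r^2=\Delta:=p^2+2\mu p+q^2, \tag{3}
$$

with constants $\mu$ and $q>|\mu|$. Setting $b=\sqrt{q^2-\mu^2}$, we have $\gamma=\mu/b$ and $\tan\theta=(p+\mu)/b$. The throat is at $p=0$.

### B. Double-null equations

For $ds^2=-\alpha^2du\,dv+r^2d\Omega^2$, with $u=t-x$ and $v=t+x$, the evolution equations are

$$
(r^2)_{uv}=-\frac{\alpha^2}{2},\qquad
a_{uv}=\langle\Phi_u,\Phi_v\rangle-\frac{r_{uv}}r,\qquad
(r\Phi)_{uv}=r_{uv}\Phi . \tag{4}
$$

The constraints are

$$
Q_v:=r_{vv}-2a_vr_v-r\langle\Phi_v,\Phi_v\rangle=0 \tag{5}
$$

and its analogue $Q_u=0$. They propagate, since (4) gives $(rQ_v)_u=(rQ_u)_v=0$. The Misner–Sharp mass is $m=\frac r2(1+4r_ur_v/\alpha^2)$.

Our solutions have $a,\Phi\in C^1$ with continuous mixed derivatives, and $r\in C^2$. Smooth characteristic data give smooth solutions by the usual propagation of regularity.

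### C. Boundary conditions

Data are given on the null cones $\mathcal C_+=\{u=0\}$ and $\mathcal C_-=\{v=0\}$ issuing from an initial sphere $u=v=0$. We choose units and coordinates so that $r=\alpha=1$ and $r_v=-r_u=\nu/2$ on that sphere. The affine parameters are $\rho=\frac12\int\alpha^2dv$ and $\rho=\frac12\int\alpha^2du$.

The free data are $d=(\nu,\Phi^+(\rho),\Phi^-(\rho))$, with $\Phi^+(0)=\Phi^-(0)$. The radius on $\mathcal C_\pm$ follows from

$$
r_{\rho\rho}=r\langle\Phi_\rho,\Phi_\rho\rangle,\qquad r(0)=1,\qquad r_\rho(0)=\pm\nu. \tag{6}
$$

We measure $\Phi^\pm$ in the $C^4$ norm with respect to $z=1/(1+\rho)\in[0,1]$. The data of $P_0$ are denoted by $d_0$.

We fix the coordinates by requiring $r=\alpha=1$ on the world tube $\Gamma=\{x=0\}$, and normalize static solutions near $P_0$ in the same way. If the initial sphere is not the throat, we may assume $\nu>0$, reflecting $x$ and $\phi$ if necessary.

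### D. Pulses and statement of the results

A *pulse* is a smooth function $h(\rho)$ on one cone that vanishes near $\rho=0$ and has compactly supported derivative. A normal pulse is added to $\psi$, and a phantom pulse to $\phi$. A phantom pulse on $\mathcal C_-$ is required to start beyond the throat. We call a phantom pulse *admissible* if

$$
\int w\,h_\rho\,d\rho\neq0, \tag{7}
$$

where $w$ is defined in Eq. (24). This function is real analytic and is nonzero for large $\rho$ on each cone. So every emission interval, on either side of the wormhole, contains a subinterval in which all nonzero pulses with $h_\rho$ of one sign are admissible.

Define

$$
X=1+2|x|,\qquad E=\left(\frac{X}{1+t+|x|}\right)^{3/2}.
$$

Thus $E\le1$ for $u,v\ge0$, and $E=O(t^{-3/2})$ at fixed $x$. We say that a solution on $u,v\ge0$ *settles to $P$ with size $\epsilon$* if

$$
|a-a_P|+\left|\frac r{r_P}-1\right|+|\partial(r-r_P)|+X|\Phi-\Phi_P|+X|\partial(\Phi-\Phi_P)|\le\epsilon E . \tag{8}
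$$

**Theorem 1.** *Let $M\ne0$, let the initial sphere be any sphere other than the throat, and let $h$ be an admissible phantom pulse. There are constants $C,\epsilon_0,\epsilon_1>0$ and a $C^2$ function $A(d)$, defined for $\epsilon=\|d-d_0\|<\epsilon_0$ and vanishing at $d_0$, with the following properties.*

*(a) The data $d+A(d)h$ have a global development that settles with size $C\epsilon$ to a static solution $P$, where $|P-P_0|\le C\epsilon$. The final value of $\gamma$ is given by (2), with $[\Phi]$ the jump of these data.*

*(b) This development is future causally geodesically complete. Every radial light ray moving toward an end reaches $r=\infty$ there. Both horizons $r_u=0$ and $r_v=0$ lie within $C\epsilon(1+t)^{-3/2}$ of the throat of $P$.*

*(c) No other amplitude of modulus less than $\epsilon_1$ gives a solution that settles with size $\epsilon_1$ to a static solution within $\epsilon_1$ of $P_0$.*

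*(d) If $d-d_0$ involves only the normal field, then $A(d)=O(\epsilon^2)$.*

*The set $A(d)=0$ is a $C^2$ hypersurface through $d_0$.*

The condition $M\ne0$ is necessary. Take $M=0$, a normal pulse with nonzero final value, and any phantom pulse with $h(\infty)=0$. The data then have $\langle[\Phi],[\Phi]\rangle<\pi^2$ for every amplitude. But (8) forces the data and $P$ to have the same jump, which contradicts (2).

The massless wormhole can still be held open by a shaped signal.

**Theorem 2.** *Let $M$ be arbitrary and let the initial sphere be the throat. Let $h_\pm$ be normal pulses on $\mathcal C_\pm$. For small $|\epsilon|$ there are phantom data, with $\phi_\rho$ changed by at most $C\epsilon^2(1+\rho)^{-2}$, such that the solution with $\psi^\pm=\epsilon h_\pm$ is global and satisfies*

$$
r=1,\qquad r_u=r_v=0\qquad\text{on }\Gamma\text{ for all }t\ge0 .
$$

*It settles with size $C|\epsilon|$ to a static solution with the original metric, and it has the properties in Theorem 1(b).*

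## III. Dynamics of BE wormhole

Let $\mathcal S$ be the Banach space of continuous functions on $[0,\infty)$ with finite norm $\sup(1+t)^{3/2}|f(t)|$. Let $\mathcal S^1$ consist of those $f$ with $f,f_t\in\mathcal S$. We use the same symbols for vector-valued functions.

### A. Evolution away from the world tube

On $\Gamma$, where $r=\alpha=1$, the constraints read

$$
r_{xt}=\langle\Phi_t,\Phi_x\rangle,\qquad
2a_xr_x=1-r_x^2-\langle\Phi_t,\Phi_t\rangle-\langle\Phi_x,\Phi_x\rangle . \tag{9}
$$

In the wedge $0\le u\le v$ put $Y=r(\Phi-\Phi_P(+\infty))$ and

$$
\mathbf N=\left(a,\ X^{3/2}a_v,\ r/X,\ r_u,\ r_v,\ m,\ Y,\ Y_u,\ X^{3/2}Y_v\right).
$$

In the other wedge, exchange $u$ and $v$ and use $\Phi_P(-\infty)$.

The static value $\mathbf N_P$ and its $P$-derivatives are bounded, and $r_P/X$ is bounded below. Indeed, $a$, $r/|p|$, $m$ and $Y$ are smooth in $(P,1/p)$ near each end, and the $P$-derivatives of $p$ at fixed $x$ are $O(X)$.

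**Lemma 1.** *Suppose that data on $\Gamma$ satisfy (9), and that $\Phi,\Phi_t,\Phi_x,r_x,a_x$ differ from their values for $P$ by at most a small $\epsilon$ in $\mathcal S$. Then they determine a unique solution on $u,v\ge0$. It satisfies $|\mathbf N-\mathbf N_P|\le C\epsilon E$, settles to $P$ with size $C\epsilon$, and has $\partial a$ bounded. In the supremum norm, $(\mathbf N-\mathbf N_P)/E$ depends smoothly on $P$ and on these differences.*

*Proof.* Work in $0\le u\le v$, where $X=1+v-u$ and $E=(1-u/(1+v))^{3/2}$. We use two properties of the weight:

$$
E(u',v')\le E(u,v)\quad(u\le u'\le v'\le v),\qquad
\int_u^v\frac{dv'}{(1+v')^{3/2}}\le CE(u,v). \tag{10}
$$

The second follows by separating the cases $2(v-u)\le1+v$ and $2(v-u)>1+v$.

Treat $m$ as an independent unknown, equal to $(1-r_x^2)/2$ on $\Gamma$, and solve

$$
a_{uv}=\langle\Phi_u,\Phi_v\rangle+\frac{\alpha^2m}{2r^3},\quad
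Y_{uv}=-\frac{\alpha^2mY}{2r^3},\quad
r_{uv}=-\frac{\alpha^2m}{2r^2},\quad
m_v=\frac{2r^2r_u}{\alpha^2}\langle\Phi_v,\Phi_v\rangle. \tag{11}
$$

Since $r\Phi_u=Y_u-r_uY/r$ and $r\Phi_v=Y_v-r_vY/r$, both $X\Phi_u$ and $X^2\Phi_v$ are smooth functions of $\mathbf N$, uniformly in $X$. Hence the right sides of (11) are $X^{-3}F_1$, $X^{-3}F_2$, $X^{-2}F_3$ and $X^{-2}F_4$, with $F=F(\mathbf N)$ uniformly smooth near $\mathbf N_P$.

Take $\sigma=F(\mathbf N)-F(\mathbf N_P)$ as the unknown, in the Banach space of continuous functions with $\sigma/E$ bounded. Let $S_\sigma(X)$ be the supremum of $|\sigma|/E$ over points with $1+v-u\le X$, and put

$$
I(X)=\epsilon+\int_1^XS_\sigma(X')\,X'^{-3/2}\,dX'.
$$

Integrating the first two equations of (11) in $u$ from $\Gamma$ gives

$$
|(a-a_P)_v|+|(Y-Y_P)_v|\le C(1+v)^{-3/2}I(X).
$$

A further integration in $v$ and (10) bound the differences of $a$ and $Y$ by $CEI$. One integration of (11), with the monotonicity in (10), gives the same bound for the differences of $a_u,Y_u,r_u,r_v$ and $m$. Integrating $r_v$ gives it for $r/X$. Thus $\mathbf N-\mathbf N_P$ is a bounded linear function of $\sigma$ and the differences on $\Gamma$, and

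$$
|\mathbf N-\mathbf N_P|\le CE\,I(X). \tag{12}
$$

Because $E\le1$, the equation $\sigma=F(\mathbf N)-F(\mathbf N_P)$ is smooth on our Banach space. Its derivative in $\sigma$ at the static solution is $1-T$, where (12) gives

$$
S_{T\sigma}(X)\le C\int_1^XS_\sigma(X')\,X'^{-3/2}dX'.
$$

Therefore $\|T^n\|\le(2C)^n/n!$, and $1-T$ is invertible. The implicit function theorem gives the solution, the bounds and the smooth dependence.

It remains to recover (4) and (5). By (9), $r_x$ is $C^1$ on $\Gamma$, so $r_{vv}$ exists. With $D=m-\frac r2(1+4r_ur_v/\alpha^2)$, differentiation using (11) gives

$$
(Q_v)_u=0,\qquad D_v=\frac{r_v}rD-\frac{2rr_u}{\alpha^2}Q_v .
$$

Both $Q_v$ and $D$ vanish on $\Gamma$, so they vanish everywhere. Hence (4) holds and $r\in C^2$. Then $(rQ_u)_v=0$ gives $Q_u=0$.

The other wedge is treated in the same way, and the two solutions share their Cauchy data on $\Gamma$. Uniqueness is the usual one for semilinear wave equations in two dimensions, with $x$ as evolution variable. ∎

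### B. Linear perturbations of the static solution

#### 1. A regular master equation

Linearize about $P_0$. The normal field decouples: $r\,\delta\psi$ solves

$$
\chi_{tt}-\chi_{xx}+W\chi=0 \tag{13}
$$

with $W=r''/r$.

Call a smooth potential *subcritical* if $W=O(|x|^{-3})$ and $f''=Wf$ has a positive solution that is bounded at $+\infty$ and unbounded at $-\infty$. The potential $r''/r$ is subcritical for every $M$, as $f=r(\phi(+\infty)-\phi)$ shows. The following lemma is proved in Appendix A.

**Lemma 2.** *Let $W$ be subcritical and let $\chi$ solve (13) on $u,v\ge0$.*

*(i) If $\chi_v(0,\cdot)$ and $\chi_u(\cdot,0)$ lie in $\mathcal S$, then $\chi,\chi_t,\chi_x\in\mathcal S$ on $\Gamma$.*

*(ii) Suppose only that $\chi$ is a continuous weak solution whose values on each cone are $h_0+h_1$, with $h_0,h_1'\in\mathcal S$. Then for any $\lambda>0$ we can write $\chi=\zeta_t+\lambda\zeta$, where $\zeta$ is a solution as in (i).*

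For the phantom field and the metric, set

$$
c=\frac{\delta r}r,\qquad \xi=\frac{r^2\delta\phi}q,\qquad B=c-\frac{p\,\xi}{r^2},\qquad H=\delta a-a'\xi-\xi_x-B .
$$

The quantities $B$ and $H$ are invariant under reparametrizations of $u$ and $v$. The linearized constraints, with $r_{tt}$ eliminated by (4), say that $K_t=K_x=0$, where

$$
K=q\,\delta\phi-r^2c_x-(p-\mu)c+p\,\delta a=pH-r^2B_x+\mu B . \tag{14}
$$

The linearized equations for $\phi$ and $r^2$ are

$$
\xi_{tt}-\xi_{xx}=2B_x,\qquad (r^2c)_{tt}-(r^2c)_{xx}=-2\alpha^2\delta a .
$$

Substituting $r^2c=r^2B+p\xi$, we obtain for $K=0$

$$
r^2B_x=pH+\mu B,\qquad r^2B_{tt}=(r^2B_x)_x-2\alpha^2H . \tag{15}
$$

Away from the throat, $\Psi=rB/p$ therefore solves (13) with the singular potential of [3],

$$
V=\frac{\alpha^2}{r^2}\left(1-\frac{p^2}\Delta+\frac{2q^2}{p^2}\right),\qquad V=O(|x|^{-3})\ \text{ at infinity}.
$$

Let $e^{\kappa t}(B_*,H_*)$ be a smooth solution of (15) with $B_*>0$. The invertible substitution

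$$
Z=\frac B{B_*},\qquad \chi=\frac{H-H_*Z}r,\qquad y=\frac p{rB_*}
$$

turns (15) into

$$
Z_x=y\chi,\qquad Z_{tt}-\kappa^2Z=y\chi_x-y'\chi . \tag{16}
$$

Cross-differentiation gives (13) with $W=y''/y-\kappa^2$. This potential is smooth. At $p=0$ we have $r'=0$, $p''=2\alpha^2a'$ and $B_*'/B_*=a'$, so $y''=0$ there.

For solutions of limited regularity these identities hold weakly. To see this, mollify the linearized fields in $t$; their wave equations then make them smooth in $x$ as well.

**Lemma 3.** *If $M\ne0$, there is a solution $e^{\lambda t}(B_\lambda,H_\lambda)$ of (15) with $\lambda>0$ and $B_\lambda>0$ whose potential $W$ is subcritical. For this solution $1/y$ decays like $e^{-\lambda|x|}$, and $y'/y=\pm\lambda+O(|x|^{-3})$ at $\pm\infty$, with derivative $O(|x|^{-3})$.*

*Proof.* The static form of (15) is $p(\Delta B_p)_p=2(\Delta B_p-\mu B)$. It has the solutions

$$
B_1=q^2+\mu p,\qquad B_\pm=q^2+\gamma B_1\left(\theta\mp\frac\pi2\right),
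$$

which satisfy

$$
\left(\frac{B_\pm}{B_1}\right)_p=-\frac{\mu b^2p^2}{\Delta B_1^2},\qquad B_--B_+=\pi\gamma B_1 .
$$

Both $B_\pm$ are positive. By the symmetry $(p,\mu)\to(-p,-\mu)$ we may take $\mu>0$.

- Where $B_1>0$, the ratio $B_+/B_1$ decreases to $0$ at $+\infty$, so $B_->B_+>0$.
- Where $B_1<0$, the ratio $B_-/B_1$ decreases from $0$ at $-\infty$, so $B_+>B_->0$.
- Where $B_1=0$, both equal $q^2$.

Moreover $B_\pm$ tends to $b^2$ at $\pm\infty$ and grows linearly at the opposite end. The growth uses $M\neq0$.

First take $B_*=B_0:=B_++B_-$ and $\kappa=0$, and denote the resulting $y,W$ by $y_0,W_0$. Then $W_0\to0$ at infinity, and $y_0=O(1/|x|)$ is a square-integrable zero mode of $-\partial_x^2+W_0$. It changes sign, so it is not the ground state. There is therefore a positive, exponentially decaying eigenfunction $\chi_0$ with eigenvalue $-\lambda^2<0$. Put

$$
Z_\lambda=y_0'\chi_0-y_0\chi_0'=\lambda^2\int_x^\infty y_0\chi_0\,dx=-\lambda^2\int_{-\infty}^xy_0\chi_0\,dx .
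$$

This is positive because $y_0$ has the sign of $p$. The pair $e^{\lambda t}(Z_\lambda,-\lambda^2\chi_0)$ solves (16), so $B_\lambda=B_0Z_\lambda$ is a positive growing mode.

Now take $B_*=B_\lambda$. The function $1/y$ is a decaying solution of $f''=(V+\lambda^2)f$ at each end. The standard Volterra equation for such solutions, with $V=O(|x|^{-3})$, gives the stated asymptotics. Hence $W=V+2(y'/y)'=O(|x|^{-3})$.

Let $(Z_+,\chi_+)$ be the transform of the static solution $B_+$. By (16),

$$
(\chi_+/y)'=-\lambda^2Z_+/y^2<0\qquad(p\ne0),
$$

and $\chi_+/y\to0$ at both ends. So $\chi_+/y$ has the sign of $p$, which means $\chi_+>0$ for $p\ne0$. At the throat, $y'\chi_+=\lambda^2Z_+>0$. Finally,

$$
\chi=\Psi_x+(y'/y)\Psi \tag{17}
$$

shows that $\chi_+$ is bounded at $+\infty$ and grows linearly at $-\infty$. ∎

From now on $Z,\chi,y,W$ refer to $B_*=B_\lambda$.

#### 2. Matching to the null cones

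Assume the hypotheses of Theorem 1. For $P$ near $P_0$ and small $(\mathbf f,\mathbf g)\in\mathcal S^1\times\mathcal S$, prescribe on $\Gamma$

$$
\Phi=\Phi_P(0)+\mathbf f,\qquad \Phi_x=\Phi_P'(0)+\mathbf g,\qquad
r_x=r_P'(0)+\langle\Phi_P'(0),\mathbf f\rangle-\int_t^\infty\langle\mathbf f_t,\mathbf g\rangle\,dt . \tag{18}
$$

Determine $a_x$ from (9), which is possible because $r_x\ne0$. Lemma 1 gives a global solution.

For data $d$, let $r_d$ solve (6), and put $Y_d^\pm=r_d\,(\Phi^\pm-\Phi^\pm(\infty))$. Define $\mathcal M(P,\mathbf f,\mathbf g;d)$ to be the list

$$
\begin{gathered}
r_x(0,0)-\nu,\qquad \Phi(0,0)-\Phi^+(0),\qquad \Phi_P(\pm\infty)-\Phi^\pm(\infty),\\
\partial_v\left[Y(0,v)-Y_d^+(\rho(v))\right],\qquad \partial_u\left[Y(u,0)-Y_d^-(\rho(u))\right].
\end{gathered} \tag{19}
$$

If $\mathcal M=0$, then $Y=Y_d^\pm$ on the cones. With $\Phi_\rho=(Y/r)_\rho$, Eq. (6) is an ordinary differential equation for $r$, so $r=r_d$ and $\Phi=\Phi^\pm$. The solution therefore has the data $d$.

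The map $\mathcal M$ is $C^2$, with its last two entries in $\mathcal S$. To check this, note that $R=zr_d$ solves the regular equation $R_{zz}=R\langle\Phi_z,\Phi_z\rangle$. So $Y_d^\pm$ is $C^3$ in $z\in[0,1]$ and depends smoothly on $d$. Also $\partial_vY_d^+=-\frac12\alpha^2z^2\,dY_d^+/dz$, and $(1+v)z(v)$ is a bounded function depending smoothly on $a$.

Let $L$ be the derivative of $\mathcal M$ in $(P,\mathbf f,\mathbf g)$ at $(P_0,0,0;d_0)$.

**Lemma 4.** *The operator $L$ is injective, and its range has codimension at most one.*

*Proof.* *Step 1: the linear characteristic problem.* Let $\tilde\delta$ denote variation at fixed $\rho$. A prescribed value of $L$ specifies $\delta\nu$, $\delta\Phi(0,0)$, $\delta\Phi_P(\pm\infty)$, and the derivative of $\tilde\delta Y$ along each cone, which lies in $\mathcal S$. The linearization of (6), written in terms of $Y$, determines $\tilde\delta r$. For large $\rho$ it gives

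$$
|\tilde\delta r_{\rho\rho}|\le C\rho^{-3}\left(|\tilde\delta r|/\rho+|\tilde\delta r_\rho|+|\tilde\delta Y|+\rho|\tilde\delta Y_\rho|\right).
$$

By Gronwall's inequality $\tilde\delta r_\rho$ is bounded. These data, with $\delta a=0$ on the cones, determine a unique solution of the linearized equations on $u,v\ge0$.

A gauge vector $\beta^t\partial_t+\beta^x\partial_x$ preserving the double-null form is determined by its values on $\Gamma$. It adds $r'\beta^x$ to $\delta r$ and $a'\beta^x+\partial_t\beta^t$ to $\delta a$. Since $r'(0)\ne0$, exactly one such vector vanishes at the corner and makes $\delta r=\delta a=0$ on $\Gamma$. It is $C^2$. Its first derivatives also vanish at the corner, because $\delta a=\delta r_t=0$ there, so it leaves the data unchanged. Call the resulting solution $U$.

*Step 2: the final static state.* The map $\delta P\mapsto(\delta\Phi_P(\pm\infty),K)$ is invertible. The limits $\Phi_c\pm\frac\pi2\sqrt{1+\gamma^2}\,\mathbf e$ determine $\delta\Phi_c$ and $\delta\mathbf e$, and they determine $\delta\gamma$ because $\gamma\ne0$. A change of $\eta_0$ alone rescales the metric, and (14) gives $K=\mu\,\delta\eta_0/\eta_0$ with $\mu\ne0$.

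Let $U_P$ be the static variation with the prescribed limits and the same $K$ as $U$. Put $U'=U-U_P$. On $\Gamma$ the condition $K=0$ for $U'$ is $\delta r_x=q\,\delta\phi$, which is the linearization of the last equation in (18).

By uniqueness in the two wedges, the prescribed value lies in the range of $L$ exactly when $U'$ has $\delta\Phi\in\mathcal S^1$ and $\delta\Phi_x\in\mathcal S$ on $\Gamma$. If the prescribed value is zero, then $U=0$. Any preimage has $U$ as its linearized solution, so it has $\delta P=0$ and $\delta\mathbf f=\delta\mathbf g=0$. Thus $L$ is injective.

*Step 3: decay of $U'$.* Static variations have $\tilde\delta Y_\rho=O(\rho^{-2})$ and bounded $\tilde\delta r_\rho$. So the bounds of Step 1 hold for $U'$. Lemma 2(i) gives the required decay of $\delta\psi$.

For the phantom component, at large $\rho$,

$$
-q\Psi=\tilde\delta Y^\phi-(Y^\phi_\rho/r_\rho)\,\tilde\delta r .
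$$

Here $Y^\phi_\rho/r_\rho=O(\rho^{-2})$, with derivative $O(\rho^{-3})$. Hence far out on $\mathcal C_+$, $\Psi$ is bounded, $\Psi_v=O(v^{-3/2})$, and $(\Psi_u)_v=-V\Psi/4=O(v^{-3})$. By (17),

$$
\chi=\Psi_v+\left[(y'/y)\Psi-\Psi_u\right]
$$

has the form required in Lemma 2(ii). The same holds on $\mathcal C_-$. Thus $\chi=\zeta_t+\lambda\zeta$, with $\zeta,\zeta_t,\zeta_x\in\mathcal S$ on $\Gamma$. Equation (16) becomes

$$
(\partial_t+\lambda)\left(Z_t-\lambda Z-y\zeta_x+y'\zeta\right)=0 .
$$

So on $\Gamma$ both $Z_x=y\chi$ and $j:=Z_t-\lambda Z$ lie in $\mathcal S$, and

$$
Z=\Lambda e^{\lambda t}-\int_t^\infty e^{\lambda(t-\tau)}j(\tau)\,d\tau,\qquad
\Lambda=Z|_{t=0}+\int_0^\infty e^{-\lambda\tau}j(\tau)\,d\tau . \tag{20}
$$

If the single linear condition $\Lambda=0$ holds, then $Z\in\mathcal S^1$. On $\Gamma$ we have $qB=-p\,\delta\phi$ and $qB_x=(q^2-1)\delta\phi-p\,\delta\phi_x$, with $p\neq0$. Hence $\delta\phi\in\mathcal S^1$ and $\delta\phi_x\in\mathcal S$. ∎

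### C. Stabilization of the wormhole

#### 1. By a single pulse

We first show that one pulse supplies the missing direction.

**Lemma 5.** *For an admissible phantom pulse $h$, the vector $D_d\mathcal M\,h$ is not in the range of $L$.*

*Proof.* Suppose it is. Then the linear solution with data $\tilde\delta\phi=h$ has the form $U_P+U'$ above, so it grows at most polynomially by Lemma 1. It has $K=0$, since it vanishes near the corner. By (16), the form

$$
\omega=e^{-\lambda t}\left(\frac\chi y\,dt+\frac{Z_t+\lambda Z}{y^2}\,dx\right) \tag{21}
$$

is closed away from the throat. Define

$$
J(x)=\frac1y\int_{|x|}^\infty e^{-\lambda t}\chi\,dt .
$$

Then $J\to0$ at both ends. On either side of the throat, Stokes' theorem shows that the change of $J$ is minus the integral of $\omega$ along the cones.

The perturbation vanishes near the point where $\mathcal C_-$ crosses the throat. Near that value of $x$, $J$ is therefore constant on each side, and $yJ$ solves the regular equation $f''=(W+\lambda^2)f$. Since $yJ$ is $C^1$ and $y'\ne0$ there, the two constants agree. So the total integral of $\omega$ along the cones is zero.

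On the cones, $\omega=\pm(\Xi\,d\Psi-\Psi\,d\Xi)$ with $\Xi=e^{-\lambda|x|}/y$. Also $\Psi=0$ on the cone without the pulse. Consequently, along the cone with the pulse,

$$
\int\Psi\,d\Xi=0 . \tag{22}
$$

Use $p$ as affine parameter on that cone. The definition of $\Psi$ and the linearization of (6) give

$$
\Psi=\frac{rc}p-\frac{rh}q,\qquad (r^2c_p)_p=\frac{2q}{\alpha^2}h_p, \tag{23}
$$

with $c=0$ before the pulse. Define the following integrals from $p$ to the far end of the cone:

$$
G_1=\int_p^{\pm\infty}r\,d\Xi,\quad G_2=\int_p^{\pm\infty}\frac rp\,d\Xi,\quad G_3=\int_p^{\pm\infty}\frac{G_2}{r^2}\,dp,\qquad
w=\frac{2qG_3}{\alpha^2}-\frac{G_1}q . \tag{24}
$$

Integration by parts using (23) gives $\int\Psi\,d\Xi=\int w\,h_\rho\,d\rho$. So (22) contradicts (7). ∎

The function $w$ is analytic on the portions of the cones considered, because $1/y$ solves a differential equation with analytic coefficients there. At large $\rho$, Lemma 3 gives $G_1\sim-r\Xi$ and $G_3=O(\Xi/r^2)$. Hence $w\sim r\Xi/q\ne0$, as claimed in Sec. II D.

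*Proof of Theorem 1.* By Lemmas 4 and 5, the derivative of $\mathcal M(P,\mathbf f,\mathbf g;d+Ah)$ in $(P,\mathbf f,\mathbf g,A)$ is a bounded bijection. The implicit function theorem gives a locally unique $C^2$ solution of $\mathcal M=0$ as a function of $d$.

Lemma 1 now gives (8). Since $\rho\to\infty$ on both cones, the quadrant is the whole future development. The third entry of (19) gives the final $\gamma$. This proves (a).

For (c), consider a solution that settles with sufficiently small size. By (8) and (9), its values on $\Gamma$ have the form (18) with small $\mathbf f,\mathbf g$. It is thus the solution of Lemma 1 and satisfies $\mathcal M=0$, so local uniqueness applies.

Local uniqueness also gives $A(d+sh)=A(d)-s$. Hence $A=0$ is a hypersurface. Variations of $\psi$ alone lie in the range of $L$, so the derivative of $A$ vanishes on them. This proves (d).

For (b), Eq. (8) shows that $r$ is comparable to $X$. Every radial null line therefore reaches $r=\infty$. Next, $2r_v$ and $-2r_u$ differ from $r_P'$ by at most $C\epsilon E$. The function $r_P'$ has one simple zero and nonzero limits at both ends. The horizons thus lie within $C\epsilon E$ of that zero, where $E\le C(1+t)^{-3/2}$.

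Finally, take a causal geodesic with affine parameter $\tau$, squared tangent $-k\le0$ and angular momentum $\ell$. It satisfies

$$
\frac d{d\tau}\left(\alpha^2\frac{dt}{d\tau}\right)=a_t\left(k+\frac{\ell^2}{r^2}\right)-\frac{\ell^2r_t}{r^3}.
$$

The right side is bounded, and $\alpha$ is bounded above and below. For bounded $\tau$ the geodesic stays in a compact set with bounded velocity, so it extends. ∎

#### 2. By a shaped signal at the throat

*Proof of Theorem 2.* Now $\Gamma$ is the throat, and (3) gives $q=1$. Keep $\eta_0$ and $\gamma$ fixed, and take $\Phi_c=(0,\psi_c)$ and $\mathbf e=(\cosh\vartheta,\sinh\vartheta)$. For small $(f,g)\in\mathcal S^1\times\mathcal S$, prescribe on $\Gamma$

$$
\begin{gathered}
r_x=0,\qquad a_x=\mu,\qquad \psi=\psi_P(0)+f,\qquad \psi_x=\sinh\vartheta+g,\\
\phi_v=\sqrt{\tfrac14+\psi_v^2},\qquad \phi_u=-\sqrt{\tfrac14+\psi_u^2}.
\end{gathered} \tag{25}
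$$

Then $\langle\Phi_u,\Phi_u\rangle=\langle\Phi_v,\Phi_v\rangle=\frac14$, which is exactly (9) for $r_x=0$. Moreover,

$$
\phi_t=\frac{\psi_t\psi_x}{\phi_x}=f_t\tanh\vartheta+O(t^{-3}).
$$

Choosing $\phi\to\phi_P(0)$ as $t\to\infty$, we get $\phi-\phi_P(0)\in\mathcal S^1$, smoothly in $(\vartheta,f,g)$. Lemma 1 gives a global solution with $r=1$ and $r_u=r_v=0$ on $\Gamma$.

We match only the normal field. Require $\psi(0,0)=0$ and $\psi_P(\pm\infty)=\epsilon h_\pm(\infty)$. On each cone, require also that

$$
r\,(\psi-\psi_P(\pm\infty))-\epsilon r\,\left(h_\pm(\rho)-h_\pm(\infty)\right)
$$

have zero derivative, as an element of $\mathcal S$. These equations are smooth in $(\psi_c,\vartheta,f,g,\epsilon)$, and they imply $\psi^\pm=\epsilon h_\pm$.

Their linearization in $(\psi_c,\vartheta,f,g)$ involves only the decoupled field $\delta\psi$. The two limits determine $\delta\psi_c$ and $\delta\vartheta$. The remaining conditions are characteristic data for (13) with $W=r''/r$, and Lemma 2(i) gives unique $(\delta f,\delta g)\in\mathcal S^1\times\mathcal S$. The implicit function theorem therefore applies for every $M$.

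By local uniqueness and the symmetry $\psi\to-\psi$, the metric and $\phi$ are even in $\epsilon$. The normalized quantities $a$, $X^2\phi_v$ on $\mathcal C_+$ and $X^2\phi_u$ on $\mathcal C_-$ thus change by $O(\epsilon^2)$. The affine parameter changes by $O(\epsilon^2\rho)$, and the static field has $\phi_{\rho\rho}=O(\rho^{-3})$. This gives the stated bound on $\phi_\rho$. Properties (b) follow as before. ∎

## IV. Conclusion

The temporary stabilization found numerically in [10] has a permanent counterpart. For every massive BE wormhole and every small spherical disturbance, one phantom pulse with one tuned amplitude keeps the wormhole traversable for all time. The pulse may be emitted from either side. For a normal disturbance of size $\epsilon$, its amplitude is $O(\epsilon^2)$. The final ratio $M/\eta_0$ follows exactly from the jump of the scalar fields.

For the massless wormhole, that jump can rule out every static final state. A shaped phantom signal nevertheless keeps the throat rigid, for this and every other mass.

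The results concern small spherical perturbations, and the tuning must be exact. Theorem 1 uses null cones from a sphere off the throat, whereas [10] and Theorem 2 start on the throat. We have not determined the fate of mistuned solutions. Large pulses and nonspherical perturbations are also not treated here.

## Appendix A: Proof of Lemma 2

**An algebra of decaying functions.** Convolution on $[0,\infty)$ satisfies

$$
\|f*g\|_{\mathcal S}\le C\left(\|f\|_{\mathcal S}\|g\|_{L^1}+\|f\|_{L^1}\|g\|_{\mathcal S}\right).
$$

Apply this with $f=g=k^{*n}$ and take $n$-th roots. The spectral radius of $k$ in $\mathcal S$ is then at most $\|k\|_{L^1}$; this is Brandenburg's argument [17].

Every character of $\mathcal S$ therefore extends to $L^1(0,\infty)$. It is thus an evaluation of the Laplace transform $\hat k$ at a point with $\operatorname{Re}s\ge0$. By Gelfand's theorem, $c_0+\hat k$ is invertible in $\mathbb C\oplus\hat{\mathcal S}$ if $c_0\ne0$ and $c_0+\hat k$ has no zero in that half-plane.

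**Jost solutions.** We use the standard representation [18, Sec. 2]. If $W=O(|x|^{-3})$, the equation $f''=(W+s^2)f$ has solutions $f_\pm=e^{\mp sx}n_\pm$ for $\operatorname{Re}s\ge0$, where

$$
n_\pm(x,s)=1+\int_0^\infty k_\pm(x,\tau)e^{-s\tau}d\tau,\qquad
|k_\pm|+|\partial_xk_\pm|\le\frac C{(1+|x|+\tau)^2}\quad(\pm x\ge0).
$$

For subcritical $W$, their Wronskian $\mathcal W=2sn_+n_-+n_+n_-'-n_+'n_-$ has no zero in $\operatorname{Re}s\ge0$:

- A zero with $\operatorname{Re}s>0$ would give a negative eigenvalue, which the positive solution excludes.
- For imaginary $s\ne0$, flux conservation gives $|\mathcal W|\ge2|s|$.
- A zero at $s=0$ would make the solution bounded at $+\infty$ also bounded at $-\infty$.

**Part (i).** Since $W$ is bounded, $\chi$ and its first derivatives grow at most exponentially. For large $\operatorname{Re}s$, apply Green's identity to $\chi$ and $e^{-st}f_\pm$ in the two wedges. Let $\chi_c=\chi(0,0)$, and let hats denote transforms along $\Gamma$. Put $\Sigma=(s+1)\hat\chi-\chi_c$, the transform of $\chi_t+\chi$. With coefficients evaluated at $x=0$, we obtain

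$$
\pm n_\pm\widehat{\chi_x}+\frac{sn_\pm\mp n_\pm'}{s+1}\,\Sigma=R_\pm+\chi_c\,\frac{n_\pm\pm n_\pm'}{s+1}. \tag{A1}
$$

Here

$$
R_+=2\int_0^\infty\chi_v(0,v)\,e^{-sv}\,n_+(v/2,s)\,dv,
$$

and $R_-$ is the analogous integral on $\mathcal C_-$. The function $R_+$ is the transform of

$$
2\chi_v(0,t)+2\int_0^t\chi_v(0,v)\,k_+(v/2,t-v)\,dv .
$$

This lies in $\mathcal S$, since the kernel is $O((1+t)^{-2})$ and $\chi_v$ is integrable.

The right sides of (A1) thus lie in $\hat{\mathcal S}$, and the coefficients lie in $\mathbb C\oplus\hat{\mathcal S}$. The determinant is $\mathcal W/(s+1)$ up to sign. It has constant term $2$ and no zeros, so it is invertible. Hence $\chi_x$ and $\chi_t+\chi$ lie in $\mathcal S$ on $\Gamma$, and then so do $\chi$ and $\chi_t$.

**Part (ii).** Along $\mathcal C_+$, solve for $\zeta$ and its transverse derivative from

$$
\zeta_v+\lambda\zeta=\chi-\zeta_u,\qquad (\zeta_u)_v=-W\zeta/4,
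$$

with $\zeta=0$ and $\zeta_u=\chi_c/2$ at the corner. Do the same along $\mathcal C_-$, with $u$ and $v$ exchanged.

Since $\chi$ is bounded and $W$ is integrable, Gronwall's inequality bounds $\zeta$. So $(\zeta_u)_v\in\mathcal S$, and $\chi-\zeta_u$ again has the form $h_0+h_1$. Consequently

$$
\zeta_v=h_0-\lambda e^{-\lambda v}*h_0+e^{-\lambda v}*h_1'+h_1(0)e^{-\lambda v}\in\mathcal S .
$$

Extend $\zeta$ to the quadrant by (13). Then $\zeta_t+\lambda\zeta$ is a continuous weak solution with the same values as $\chi$ on both cones. Such solutions are unique, by the Volterra integral form of (13). Hence $\zeta_t+\lambda\zeta=\chi$. ∎

## References

[1] H. G. Ellis, J. Math. Phys. **14**, 104 (1973).

[2] K. A. Bronnikov, Acta Phys. Polon. B **4**, 251 (1973).

[3] J. A. González, F. S. Guzmán and O. Sarbach, Class. Quant. Grav. **26**, 015010 (2009), arXiv:0806.0608.

[4] F. Cremona, L. Pizzocchero and O. Sarbach, arXiv:1911.13103.

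[5] H. Shinkai and S. A. Hayward, Phys. Rev. D **66**, 044005 (2002), arXiv:gr-qc/0205041.

[6] J. A. González, F. S. Guzmán and O. Sarbach, Class. Quant. Grav. **26**, 015011 (2009), arXiv:0806.1370.

[7] A. Doroshkevich, J. Hansen, I. Novikov and A. Shatskiy, Int. J. Mod. Phys. D **18**, 1665 (2009).

[8] B. Kain, arXiv:2602.18231.

[9] N. M. Shirokov and I. Nachevsky, arXiv:2610.13206.

[10] A. Xu, X. Y. Chew and D.-h. Yeom, arXiv:2503.07610.

[11] S. A. Hayward, S.-W. Kim and H. Lee, Phys. Rev. D **65**, 064003 (2002).

[12] H. Koyama and S. A. Hayward, arXiv:gr-qc/0406113.

[13] J. Krieger and W. Schlag, Amer. J. Math. **129**, 843 (2007).

[14] Y. Angelopoulos, C. Kehle and R. Unger, arXiv:2603.10378.

[15] T. Li and B. Rao, SIAM J. Control Optim. **41**, 1748 (2003).

[16] M. Kowalczyk, Y. Martel and C. Muñoz, J. Eur. Math. Soc. **24**, 2133 (2022).

[17] L. H. Brandenburg, J. Math. Anal. Appl. **50**, 489 (1975).

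[18] P. Deift and E. Trubowitz, Commun. Pure Appl. Math. **32**, 121 (1979).
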